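\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bu}{\mathbf{u}}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}

\title{Rounding properties of the shortest\\ Steiner symmetrization processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
With fewer than $n$ Steiner symmetrizations, a convex body of $\R^n$ may remain arbitrarily far from the centered ball of equal volume. We prove that exactly $n$ of them, along a suitable orthonormal basis, bring every convex body within a factor $(\log n)^C$ of that ball. No assumption is made on the symmetry or on the position of the body, and for orthonormal bases the estimate is sharp up to the exponent.
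\end{abstract}

\section{Introduction}

Steiner symmetrization is one of the oldest tools for proving that the ball solves an extremal problem. It keeps the volume fixed, it moves many other functionals in one direction, and a suitable sequence of symmetrizations turns any convex body into a ball in the limit. See \cite[Chapter 10]{Sch} and \cite{AGM} for introductions.

The qualitative side of this phenomenon has been studied in detail. Mani-Levitska \cite{Mani} treated random directions and Klain \cite{Klain} directions taken from a finite set. Coupier and Davydov \cite{CD} showed that Steiner and Minkowski symmetrizations have the same universal sequences. Bianchi, Gardner and Gronchi \cite{BGG} found a large family of symmetrizations lying between the fiber and the Minkowski one, and Ulivelli \cite{Uli} used these inclusions to carry convergence from any member of the family to all the others. More recently he proved that iterated Steiner symmetrals of a convex body always converge up to rotations \cite{Uli2}.

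Here we are concerned with the length of the process. Let $B^n$ be the Euclidean unit ball, and let $v(K)$ be the radius of the ball having the same volume as $K$.

\begin{definition}
A convex body $K\subset\R^n$ is \emph{$D$-round} if
\[D^{-1}v(K)B^n\subseteq K\subseteq D\,v(K)B^n.\]
\end{definition}

The first estimates, due to Hadwiger, required a number of steps exponential in the dimension; see \cite{Kl04} for the history. Bourgain, Lindenstrauss and Milman \cite{BLM} reached a bounded $D$ in $Cn\log n$ steps, and the logarithm was removed in \cite{KM}.

\begin{theorem}[Klartag and Milman]
There is an absolute constant $D$ such that every convex body in $\R^n$ can be made $D$-round by $3n$ Steiner symmetrizations. For every $c>2$, $cn$ symmetrizations suffice, with $D$ depending on $c$.
\end{theorem}

With more steps one can take $D$ close to $1$, see \cite{Kl04}. On the other hand, $n-1$ steps give no bound on $D$ at all (Example \ref{exflat}). These results leave open what happens at the threshold: how round can a convex body be made by exactly $n$ symmetrizations?

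An ellipsoid can be turned into a ball by symmetrizing along an orthonormal basis, so John's theorem gives $D\le n$, and $D\le\sqrt n$ for symmetric bodies. We know of no earlier estimate at the threshold that is better than a power of $n$. Our result is the following, where $S_u$ is the Steiner symmetrization in the direction $u$.

\begin{theorem}\label{main}
There is an absolute constant $C$ with the following property. For every $n\ge3$ and every convex body $K\subset\R^n$ there is an orthonormal basis $u_1,\dots,u_n$ such that
\[S_{u_n}\cdots S_{u_1}K\quad\text{is $(\log n)^C$-round.}\]
\end{theorem}

A power of $\log n$ cannot be avoided: for the body of Example \ref{exlog}, every orthonormal basis gives $D\ge c\sqrt{\log n/\log\log n}$. We do not determine the best exponent.

One step of the proof shares its outer comparison with the scheme of \cite{Uli}. There a process is trapped between two others, with volume controlling it from inside and Minkowski symmetrization from outside, and the comparison is restarted from an intermediate symmetral. We keep the Minkowski process outside, as was also done in \cite{Kl04}, and use a family of Gaussian measures inside. This bounds both radii of the symmetral by Gaussian averages of the same type (Lemma \ref{sandwich}). The comparison is then restarted after each group of directions.

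For a body in a good position a random basis makes these averages small; random orthonormal bases were used for Minkowski symmetrization by Klartag \cite{Kl02}. The difficulty is that we have no steps to spend on reaching a good position. The same $n$ directions must be special enough to correct an arbitrary linear distortion, and generic enough to correct the shape. Theorem \ref{alt}, from which Theorem \ref{main} follows, shows that the two requirements are compatible.

The paper is organized as follows. Section 2 fixes the notation and collects the results we quote. Section 3 contains the proofs of Theorems \ref{alt} and \ref{main}. Section 4 shows by examples that neither the number of steps nor the form of the estimate can be improved.

\section{Preliminaries}

A convex body is a compact convex set with non-empty interior, and ``symmetric'' means symmetric about the origin. We write $x\cdot y$ and $|x|$ for the scalar product and the Euclidean norm, and $\lambda_k$ for the $k$-dimensional volume. For a subspace $V$, $P_V$ is the orthogonal projection and $B_V$ the unit ball. The volume radius $v(\cdot)$ of a lower-dimensional set is computed in its affine hull. The support function of $K$ is $h_K$; when $0$ is interior to $K$, its gauge is $\|\cdot\|_K$ and its polar is $K^\circ$. The letters $c,C$ denote positive absolute constants, which may change from line to line.

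The \emph{heights} of a sequence of vectors $w_1,\dots,w_p$ are the numbers
\[\dist(w_t,\spn\{w_s:s<t\}),\qquad 1\le t\le p.\]
Their product is the volume of the parallelepiped spanned by the sequence.

If $V$ has dimension $p$ and $m_V(K)=\max_y\lambda_p(K\cap(y+V))$, Fubini's theorem and an inequality of Rogers and Shephard \cite{RS} give
\begin{equation}\label{RS}
\lambda_n(K)\le m_V(K)\,\lambda_{n-p}(P_{V^\perp}K)\le\binom np\lambda_n(K).
\end{equation}

\paragraph{Steiner Symmetrization} For a unit vector $u$ and a compact convex set $K$, the set $S_uK$ is obtained by sliding each chord parallel to $u$ until its midpoint lies in $u^\perp$. This operation preserves convexity, volume and inclusions. If $u$ belongs to a subspace $V$, then $S_u$ acts separately on the sections parallel to $V$ and does not change $P_{V^\perp}K$.

For an ordered orthonormal family $\bu=(u_1,\dots,u_p)$ we put $S_\bu=S_{u_p}\cdots S_{u_1}$. The set $S_\bu K$ is invariant under the reflection in each $u_t^\perp$. Hence, if $\bu$ is a basis, the sections and the projections of $S_\bu K$ on coordinate subspaces coincide, and for $F_k=\spn\{u_{k+1},\dots,u_n\}$ we have
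\begin{equation}\label{tail}
(S_\bu K)\cap F_k=S_{u_n}\cdots S_{u_{k+1}}P_{F_k}K.
\end{equation}

\paragraph{Minkowski Symmetrization} The set $M_uK$ is the Minkowski average of $K$ and its reflection in $u^\perp$. It contains $S_uK$, and therefore $S_\bu K\subseteq M_\bu K:=M_{u_p}\cdots M_{u_1}K$. If $\bu$ is a basis and $\varepsilon_t$ are independent random signs, then
\begin{equation}\label{mink}
h_{M_\bu K}\Big(\sum_t x_tu_t\Big)=\E\,h_K\Big(\sum_t\varepsilon_tx_tu_t\Big).
\end{equation}
We also use the central symmetral $\Delta K=(K-K)/2$.

\paragraph{Gaussian Averages} Let $g_1,g_2,\dots$ be independent standard Gaussian variables, and let $g$ be a standard Gaussian vector of $\R^n$. If $f$ is a norm and $X,Y$ are centered Gaussian vectors, Jensen's inequality gives
\begin{equation}\label{cov}
\operatorname{Cov}X\le\operatorname{Cov}Y\quad\Longrightarrow\quad\E f(X)\le\E f(Y).
\end{equation}
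In particular $f(x)\le\sqrt{\pi/2}\,|x|\,\E f(g)$. For a sequence $w=(w_1,\dots,w_p)$ we set
\[G_f(w)=\sup_{x\in\R^p,\ |x|=1}\E f\Big(\sum_t x_tg_tw_t\Big).\]
This quantity is subadditive under termwise addition and under concatenation of sequences, and $G_f(w)\le\sqrt p\,\max_tf(w_t)$. Moreover,
\begin{equation}\label{ellone}
w_t=\sum_i\omega_{ti}z_i\ \text{ and }\ \sum_i|\omega_{ti}|\le\nu\ \text{ for all }t\quad\Longrightarrow\quad G_f(w)\le\nu\,G_f(z).
\end{equation}
Indeed, by the Cauchy--Schwarz inequality the covariance of the vector $(\sum_tx_tg_t\omega_{ti})_i$ is at most the diagonal matrix with entries $\nu\sum_tx_t^2|\omega_{ti}|$. Its trace is at most $\nu^2|x|^2$, and \eqref{cov} applies.

Finally, for a convex body with the origin in its interior, let $M(K)$ and $M^*(K)$ be the averages of $\|\cdot\|_K$ and $h_K$ on the unit sphere. The inequalities of H\"older and Urysohn give $1/M(K)\le v(K)\le M^*(K)$. The next result is proved in \cite{BK}, using the mean width estimate of E.~Milman \cite{EM}.

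\begin{theorem}[Bizeul and Klartag]\label{MM}
There are absolute constants $C,\kappa$ such that every convex body in $\R^n$ has an affine image $K_0$, with the origin in its interior, satisfying
\[M(K_0)M^*(K_0)\le C\log^\kappa(n+1).\]
\end{theorem}

For symmetric bodies this is the classical estimate of Figiel, Tomczak-Jaegermann and Pisier, see \cite[Chapter 6]{AGM}, and that version is enough for the symmetric case of Theorem \ref{main}.

\section{Balanced Symmetrization Processes}

We begin with an invariance of Steiner symmetrization that the Minkowski one does not have. It lets us choose the starting point of the comparison process.

\begin{lemma}\label{triang}
Let $\bu$ be an orthonormal basis of a $p$-dimensional space $V$. Let $\Phi:V\to V$ be an affine map which, for every $t$, adds to the coordinate $x_t$ an affine function of $x_{t+1},\dots,x_p$. Then $S_\bu\Phi Y=S_\bu Y$ for every non-empty compact convex set $Y\subset V$.
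\end{lemma}

\begin{proof}
Write $\Phi=\Phi'\Phi_1$, where $\Phi_1$ changes only $x_1$, while $\Phi'$ fixes $x_1$ and acts on the other coordinates as $\Phi$ does. The map $\Phi_1$ slides the chords parallel to $u_1$, and $\Phi'$ commutes with $S_{u_1}$. Thus $S_{u_1}\Phi Y=\Phi'S_{u_1}Y$. Repeating the argument with $\Phi'$ and $u_2$, and so on, we remove the whole map.
\end{proof}

\begin{definition}\label{defbal}
Let $K\subset\R^n$ be a convex body and $r,\tau>0$. Two sequences $w=(w_1,\dots,w_p)$ and $\phi=(\phi_1,\dots,\phi_p)$ form an \emph{$(r,\tau)$-balanced system} of length $p$ for $K$ if
\begin{enumerate}
\item all the heights of $w$ are equal to $r$;
\item $\phi_t\cdot w_t=1$, and $\phi_t\cdot w_s=0$ for $s<t$;
\item $G_\alpha(w)\le\tau$ and $G_\beta(\phi)\le\tau$, where $\beta=h_{\Delta K}$ and $\alpha$ is the norm of some symmetric convex body $K_-$ that has a translate contained in $K$.
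\end{enumerate}
The \emph{directions} of the system are the Gram--Schmidt orthonormalization $\bu$ of $w$.
\end{definition}

In this situation $(sw,\phi/s)$ is an $(sr,\tau)$-balanced system for $sK$, for every $s>0$.

\begin{lemma}\label{sandwich}
Let $\bu$ be the directions of an $(r,\tau)$-balanced system of length $p$ for $K$, and let $V$ be their span. Then
\begin{equation}\label{sand}
\frac r{2\tau}B_V\subseteq P_VS_\bu K\subseteq2r\tau B_V.
\end{equation}
If $p<n$, then moreover
\begin{equation}\label{vol}
v(K)^n=\rho^p\,v(P_{V^\perp}K)^{n-p}\quad\text{with}\quad\frac r\Gamma\le\rho\le\Gamma r,\qquad\Gamma=\frac{2e\tau n}p.
\end{equation}
\end{lemma}

\begin{proof}
The set $P_VS_\bu K$ is the union of the sets $S_\bu Y$, where $Y\subset V$ runs over the non-empty sections $(K-y)\cap V$, $y\in V^\perp$. We show that all of these sets lie in the larger ball and that one of them contains the smaller ball. Throughout, $x=\sum x_tu_t\in V$.

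Define $\Phi:V\to V$ by $\Phi^{*}u_t=rP_V\phi_t$. By conditions 1 and 2, $\Phi u_s\cdot u_t$ vanishes for $s<t$ and equals $1$ for $s=t$. So Lemma \ref{triang} gives $S_\bu Y=S_\bu\Phi Y\subseteq M_\bu\Phi Y$. Using \eqref{mink}, the symmetry of the signs and the inclusion $\Delta Y\subseteq\Delta K$, we get
\[h_{S_\bu Y}(x)\le r\,\E h_Y\Big(\sum\varepsilon_tx_t\phi_t\Big)\le r\,\E\beta\Big(\sum\varepsilon_tx_t\phi_t\Big)\le\sqrt{\pi/2}\;r\tau|x|.\]
The last step is Jensen's inequality, since $g_t$ is distributed as $\varepsilon_t|g_t|$.

One of the sections $Y$ contains a translate of $K_-\cap V$. Define $\Psi:V\to V$ by $\Psi u_t=w_t/r$, and put $Y_0=\Psi^{-1}(K_-\cap V)$. By Lemma \ref{triang}, $S_\bu Y$ contains $U=S_\bu Y_0$. Suppose that no $x_t$ vanishes, and let $X=\sum x_tg_tu_t$. Centering an interval does not decrease its measure under a centered Gaussian law. Hence no $S_{u_t}$ decreases the probability that $X$ falls in a given convex set. Applying this to all the dilates of $Y_0$, we obtain
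\[\E\|X\|_U\le\E\|X\|_{Y_0}=\frac1r\,\E\alpha\Big(\sum x_tg_tw_t\Big)\le\frac\tau r|x|.\]
Since $U$ is invariant under changes of signs of the coordinates,
\[\E\|X\|_U=\E\Big\|\sum x_t|g_t|u_t\Big\|_U\ge\sqrt{2/\pi}\,\|x\|_U.\]
By continuity $\|x\|_U\le2\tau|x|/r$ for all $x$, and \eqref{sand} follows.

The sets $Y$ and $S_\bu Y$ have the same volume, so the largest section of $K$ parallel to $V$ has volume radius between $r/(2\tau)$ and $2r\tau$. Now \eqref{vol} follows by applying \eqref{RS} to $K$ and to $B^n$, because $\binom np\le(en/p)^p$.
\end{proof}

To construct balanced systems we need two more lemmas. The first takes care of condition 3.

\begin{lemma}\label{random}
Let $f$ be a norm on $\R^n$ and $m=\E f(g)$. Every subspace $E$ of dimension $k\geq1$ has an orthonormal basis $e$ with $G_f(e)\le Cm\log^{3/2}(2k)/\sqrt k$.
\end{lemma}

\begin{proof}
The norm $f$ is $2m$-Lipschitz, which settles the cases $k\le2$. For $k\ge3$, let $e$ be the image of a fixed orthonormal basis of $E$ under a uniformly distributed rotation of $E$. For $J\subseteq\{1,\dots,k\}$ put $X_J=\E f(\sum_{i\in J}g_ie_i)$, the expectation being over the $g_i$.

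By \eqref{cov}, the average of $f$ on the unit sphere of $E$ is at most $2m/\sqrt k$. So the mean of $X_J$ is at most $2m\sqrt{|J|/k}$. As a function of the rotation, $X_J$ is $2m$-Lipschitz in the Hilbert--Schmidt distance. By concentration on $SO(k)$ (see \cite{MS}), it exceeds its mean by $s$ with probability at most $2\exp(-cks^2/m^2)$. There are at most $k^j$ sets of size $j$, so for some rotation
\[X_J\le Cm\sqrt{|J|\log(2k)/k}\qquad\text{for all }J.\]
Given a unit vector $x$, order its coordinates by decreasing absolute value, and let $J_l$ be the set of indices with rank in $[2^l,2^{l+1})$. On $J_l$ we have $|x_i|\le2^{-l/2}$. By \eqref{cov},
\[\E f\Big(\sum x_ig_ie_i\Big)\le\sum_l2^{-l/2}X_{J_l},\]
and there are at most $\log_2(2k)$ terms.
\end{proof}

The second lemma takes care of condition 1. Equalizing the diagonal of a triangular factor by successive plane rotations is the geometric mean decomposition of matrix analysis \cite{Horn,KS,JHL}. What we add is a bound on the rows of the resulting matrix, which makes \eqref{ellone} applicable.

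\begin{lemma}\label{carry}
Let $z_1,\dots,z_n$ be a basis of $\R^n$ with determinant $\pm1$ and dual basis $z_1^*,\dots,z_n^*$. Suppose that for every $i$ either $|z_i|\le1/4$ or $|z_i^*|\le1/4$. Then there is an orthogonal matrix $(\omega_{ti})$ with $\sum_i|\omega_{ti}|\le7$ for all $t$, such that the vectors $w_t=\sum_i\omega_{ti}z_i$ have all heights equal to $1$.
\end{lemma}

\begin{proof}
Call $z_i$ \emph{short} in the first case and \emph{long} in the second. A long vector has distance at least $4$ from the span of the others. For a vector $q$, let $\nu(q)$ be the sum of the absolute values of its coordinates in the basis $z$.

After $t$ steps we shall have vectors $w_1,\dots,w_t$ with heights $1$ and a further vector $q$, obtained by an orthogonal matrix from $t+1$ of the $z_i$. The other $z_i$ are called unused. Let $|\cdot|_t$ be the distance from $\spn\{w_1,\dots,w_t\}$ and $\gamma=|q|_t$. We maintain the conditions
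\begin{equation}\label{inv}
\nu(q)\le6,\qquad\text{and}\qquad\nu(q)\le3+1/\gamma\ \text{ if }\gamma>1.
\end{equation}
We start with $t=0$ and $q=z_1$. Modulo $w_1,\dots,w_t$, the vector $q$ and the unused vectors span a parallelepiped of volume $1$. In particular, when no vector is unused we have $\gamma=1$, and we finish with $w_n=q$.

Otherwise, if $\gamma\le1$ the unused vectors cannot all be short, and we pick a long one $z$. If $\gamma>1$ they cannot all be long, and we pick a short one $z$. In both cases continuity gives $\xi,\eta$ with $\xi^2+\eta^2=1$ and $|\xi q+\eta z|_t=1$. Set
\[w_{t+1}=\xi q+\eta z,\qquad q'=\xi z-\eta q,\qquad\gamma'=|q'|_{t+1}.\]
Then $\nu(w_{t+1})\le7$.

If $z$ is long, then $4|\eta|\le1$, so $\nu(q')\le1+6/4<3$. If $z$ is short, then $|\xi|\gamma\le5/4$, so $\nu(q')\le3+9/(4\gamma)\le6$. In this case $\gamma'$ is the area spanned by $q$ and $z$ modulo $w_1,\dots,w_t$. Hence $\gamma'\le\gamma/4$ and $\nu(q')\le3+1/\gamma'$. Thus $q'$ satisfies \eqref{inv}.
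\end{proof}

We come to the main step. Since it will be applied to successive projections of one body, we fix an upper bound $N\ge3$ for the dimension and put
\[\Lambda=\max\{\Lambda_0,\log N\},\qquad\mu=\Lambda^{\kappa+2},\qquad\tau=\mu\Lambda^2,\qquad R=\tau\Lambda^3,\qquad L=4R.\]
Here $\kappa$ comes from Theorem \ref{MM}, and $\Lambda_0$ is an absolute constant, large enough for the numerical inequalities below.

\begin{theorem}\label{alt}
Let $1\le n\le N$ and let $K\subset\R^n$ be a convex body with $v(K)=1$. At least one of the following holds.
\begin{itemize}
\item[(a)] $K$ has a $(1,L^5)$-balanced system of length $n$.
\item[(b)] There is an integer $p$, with $n/\Lambda^2\le p\le n/2$, such that for every $r\in[1/R,R]$ the body $K$ has an $(r,\tau)$-balanced system of length $p$.
\end{itemize}
\end{theorem}

\begin{proof}
We write $K$ as a linear image of a body in good position and look at the spectrum of the map. If it has many small and many large eigenvalues, Lemma \ref{carry} gives (a). Otherwise a few extreme eigenvalues compensate for all the others. Their eigenvectors need not be generic, so we give them only a small weight in each vector of the system. This leads to (b).

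For $n=1$ statement (a) is obvious, so let $n\ge2$. By Theorem \ref{MM} and the polar decomposition, after a translation we have $K=TK_0$, where $T$ is symmetric and positive definite, $\det T=1$, and $M(K_0)M^*(K_0)\le C\Lambda^\kappa$. Since $v(K_0)=1$, both factors are at least $1$, so each is at most $C\Lambda^\kappa$. Let $\alpha$ be the norm of $K_-=K\cap(-K)$, let $\beta=h_{\Delta K}$, and put
\[f(x)=\alpha(Tx)+\beta(T^{-1}x).\]
Then $\E f(g)\le(2M(K_0)+M^*(K_0))\sqrt n\le C\Lambda^\kappa\sqrt n$. Therefore
\begin{equation}\label{lip}
f(x)\le\mu\sqrt n\,|x|,
\end{equation}
and by Lemma \ref{random} every $k$-dimensional subspace has an orthonormal basis $e$ with
\begin{equation}\label{good}
G_f(e)\le\mu\sqrt{n/k}.
\end{equation}
We call such a basis \emph{good}. We fix an orthonormal basis of eigenvectors of $T$ and count eigenvalues with multiplicity. Since $\det T=1$, some eigenvalue is at most $1$ and some is at least $1$. In particular $n>\Lambda^4$ in Cases 2 and 3 below.

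\medskip
\noindent\emph{Case 1: at least $n/\Lambda^4$ eigenvalues are less than $L$, and at least $n/\Lambda^4$ are greater than $1/L$.}

Suppose that $l$ eigenvalues lie in $(1/L,L)$. Multiply $\lceil l/2\rceil$ of them by $L^2$ and the other $\lfloor l/2\rfloor$ by $L^{-2}$. At least one eigenvalue is now at most $1/L$: this is clear if $l\ge2$, and follows from $\det T=1$ and $n\ge2$ if $l\le1$. If $l$ is odd, multiply one such eigenvalue by $L^{-2}$.

We obtain an operator $T'$ with $\det T'=1$ and no eigenvalue in $(1/L,L)$. Let $A$ and $H$ be the spans of the eigenvectors with eigenvalue at most $1/L$ and at least $L$, respectively. Both have dimension at least $n/(3\Lambda^4)$. By \eqref{cov}, replacing $T$ by $T'$ multiplies $\E f(g)$ by at most $L^4$, so \eqref{good} holds for the new norm with $L^4\mu$ in place of $\mu$.

Join good bases of $A$ and $H$ into a basis $e$ of $\R^n$, and put $z_i=T'e_i$. The dual basis is $z_i^*=T'^{-1}e_i$, and
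\[G_\alpha(z),\ G_\beta(z^*)\le2\sqrt3\,L^4\mu\Lambda^2\le L^5/7.\]
We have $|z_i|\le1/L$ if $e_i\in A$, and $|z_i^*|\le1/L$ if $e_i\in H$. So Lemma \ref{carry} applies. The matrix it provides is orthogonal, hence the basis dual to $w$ is $\phi_t=\sum_i\omega_{ti}z_i^*$. By \eqref{ellone}, $(w,\phi)$ is $(1,L^5)$-balanced.

\medskip
\noindent\emph{Case 2: the number $k$ of eigenvalues greater than $1/L$ is less than $n/\Lambda^4$.}

Let $H$ be the span of the corresponding eigenvectors and $p=\lfloor n/8\rfloor$. Let $E$ be spanned by the eigenvectors of the $p$ largest remaining eigenvalues, and let $\sigma\le1/L$ be the least eigenvalue on $E$. At least $n/2$ further eigenvalues are at most $\sigma$, so $\det(T|_H)\ge\sigma^{-n/2}$. Take a good basis $e_1,\dots,e_p$ of $E$, so that $G_f(e)\le3\mu$, and put $H_t=H+\spn\{e_1,\dots,e_t\}$.

Fix $r\in[1/R,R]$. We construct vectors
\[w_t=Tx_t,\qquad x_t=e_t+\delta_ty_t,\qquad y_t\in H_{t-1},\quad|y_t|=1,\quad0\le\delta_t\le1/n,\]
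with all heights equal to $r$. Suppose this is done up to some $t<p$, and let $V_t$ be the span of $w_1,\dots,w_t$.

The heights of $x_1,\dots,x_t$ are at least $1$, and $T$ multiplies volumes in $H_t$ by at least $\sigma^{t-n/2}$. Let $y^1,\dots,y^k$ be an orthonormal basis of the orthogonal complement of $x_1,\dots,x_t$ in $H_t$. Then
\[r^t\prod_{i=1}^k\dist(Ty^i,V_t)\ge\sigma^{t-n/2}.\]
Since $r\le1/\sigma$ and $t\le n/8$, the product is at least $L^{n/4}$. So one of the $y^i$, which we take as $y_{t+1}$, satisfies
\[\dist(Ty_{t+1},V_t)\ge L^{\Lambda^4/4}\ge2Rn.\]
The distance of $T(e_{t+1}+\delta y_{t+1})$ from $V_t$ is at most $1/L\le r$ for $\delta=0$, and at least $2R-1/L\ge r$ for $\delta=1/n$. An intermediate value gives $\delta_{t+1}$.

The vectors $\phi_t=T^{-1}e_t$ satisfy condition 2 of Definition \ref{defbal}, and $G_\beta(\phi)\le3\mu$. By \eqref{lip}, $G_\alpha(w)\le3\mu+\sqrt p\,\mu\sqrt n/n\le4\mu$. Thus (b) holds.

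\medskip
\noindent\emph{Case 3: the number $k$ of eigenvalues less than $L$ is less than $n/\Lambda^4$.}

This case is harder, because the short eigenvectors must enter early in the system. We use one of them at the start and spread each of the others over a block of generic vectors.

\emph{The blocks.} Let $s_1\le\dots\le s_n$ be the eigenvalues. Let $E$ be spanned by the eigenvectors of $s_{k+1},\dots,s_{k+\lfloor n/4\rfloor}$, and let $\sigma\ge L$ be the largest eigenvalue on $E$. At least $n/2$ further eigenvalues are at least $\sigma$, so $s_1\cdots s_k\le\sigma^{-n/2}$. As $\sum_{i\le k}1/i\le2\Lambda$, some $j\le k$ satisfies $j\log(1/s_j)\ge n\log\sigma/(4\Lambda)$. With $b=\lfloor n/(16j\Lambda)\rfloor$ we have
\begin{equation}\label{cap}
b\ge\Lambda^2,\qquad s_j\le\sigma^{-4b},\qquad\frac n{32\Lambda}\le j(b-1)<jb\le\frac n{16\Lambda}.
\end{equation}
Let $a_1,\dots,a_j$ be a good basis of the span of the first $j$ eigenvectors. From a good basis of $E$ take $jb+1$ distinct vectors. Call them $e_{i,t}$, for $1\le i\le j$ and $1\le t\le b$, and $a_{j+1}$. Put
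\[x_{i,t}=e_{i,t}-\frac1b\sum_{s=1}^be_{i,s}+\frac1{\sqrt b}\,a_{i+1}.\]
These vectors are orthonormal and orthogonal to $a_1$, and $\sum_tx_{i,t}=\sqrt b\,a_{i+1}$. By \eqref{ellone}, \eqref{good} and \eqref{cap},
\begin{equation}\label{Gx}
G_f(x)\le6\mu+b^{-1/2}\big(\mu\sqrt{n/j}+3\mu\big)\le\mu\Lambda.
\end{equation}

\emph{The first vector.} Let $q$ be the positive multiple of $Ta_1$ on the boundary of $\Delta K$, and choose $\psi$ with $\psi\cdot q=\beta(\psi)=1$. Since $K_-\subseteq\Delta K$, we have $|\psi\cdot z|\le\alpha(z)$ for all $z$. The body $K$ contains a translate of $[-q,q]$, and by convexity a translate of $\frac12(K_-+[-q,q])$. The norm $\alpha'$ of the latter body satisfies $\alpha'\le2\alpha$ and $\alpha'(q)\le2$. So the projection $\Pi z=z-(\psi\cdot z)q$ satisfies $\alpha'(\Pi z)\le4\alpha(z)$. Define
\[y_{i,t}=\Pi Tx_{i,t},\qquad y_{i,t}^*=T^{-1}x_{i,t}.\]
The families $(q,y)$ and $(\psi,y^*)$ are biorthogonal, and by \eqref{Gx}
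\begin{equation}\label{Gy}
G_{\alpha'}(q,y)\le2+4\mu\Lambda,\qquad G_\beta(\psi,y^*)\le1+\mu\Lambda.
\end{equation}
We call $y_{i,1},\dots,y_{i,b}$ the $i$-th block.

The coefficient of $Ta_1$ in $q$ is $q\cdot T^{-1}a_1\le\beta(T^{-1}a_1)\le\mu\sqrt n$. Hence $|q|\le\mu\sqrt n\,s_j$, and $|\Pi Tx|\le|Tx|+\mu^2ns_j$ for unit vectors $x$. Since $\sigma^b\ge e^{\Lambda^2}\ge2\mu^2n^2$, \eqref{cap} gives
\begin{equation}\label{short}
|q|\le\sigma^{-3b},\qquad|y_{i,t}|\le2\sigma,\qquad\Big|\sum_{t=1}^by_{i,t}\Big|\le\sigma^{-3b}\ \text{ for }i<j.
\end{equation}
For $t<b$, the vector $y^*_{i,t}-y^*_{i,b}=T^{-1}(e_{i,t}-e_{i,b})$ has length at most $2/L$. By biorthogonality,
\begin{equation}\label{long}
\dist\big(y_{i,t},\ \spn\{q,\ \text{the blocks before the $i$-th},\ y_{i,1},\dots,y_{i,t-1}\}\big)\ge L/2\qquad(t<b).
\end{equation}

\emph{The system.} Fix $r\in[1/R,R]$. Each block in turn will contribute $b-1$ vectors to $w$, and $V$ will always denote the span of the vectors of $w$ chosen so far. On entering the $i$-th block we shall have two vectors $q_0,q_0^*$ such that
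\begin{itemize}
\item $V$ and $q_0$ lie in the span of $q$ and the earlier blocks, and $\dist(q_0,V)\le\sigma^{-3b}$;
\item $q_0^*\cdot q_0=1$, and $q_0^*$ is orthogonal to $V$ and to the $i$-th block.
\end{itemize}
For $i=1$ we take $q_0=q$ and $q_0^*=\psi$.

Put $q_t=y_{i,t}$ and $q_t^*=y_{i,t}^*$ for $1\le t\le b-1$. For $t=0,\dots,b-2$ we append to $w$ a vector
\[w_{i,t}=q_t+\delta_tq_{t+1},\qquad0\le\delta_t\le1/2,\]
of height $r$. To see that this is possible, suppose that $\dist(q_t,V)\le\sigma^{2t-3b}$ at the beginning of step $t$. The distance of $q_t+\delta q_{t+1}$ from $V$ is then at most $1/\sigma\le r$ for $\delta=0$. By \eqref{long} it is at least $L/4\ge r$ for $\delta=1/2$, so $\delta_t$ exists. The pairs $(w_{i,t},q_{t+1})$ and $(q_t,q_{t+1})$ span the same area modulo $V$. So, by \eqref{short}, the distance of $q_{t+1}$ from the enlarged span is at most
\[\sigma^{2t-3b}\cdot2\sigma/r\le\sigma^{2(t+1)-3b},\]
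and the induction continues.

Define $\phi_{i,0}=q_0^*$ and $\phi_{i,t}=q_t^*-\delta_{t-1}\phi_{i,t-1}$ for $1\le t\le b-2$. The $q_t^*$ are biorthogonal to the $q_t$ and orthogonal to the vectors of $w$ chosen in earlier blocks. By induction on $t$, we get $\phi_{i,t}\cdot w_{i,t}=1$, and $\phi_{i,t}$ is orthogonal to all the preceding vectors of $w$.

When the block is finished, $q_t\equiv-\delta_tq_{t+1}$ modulo $V$ for $t\le b-2$. Hence $\sum_{t<b}y_{i,t}\equiv\theta y_{i,b-1}$ for some $\theta$ with $|\theta|\le2$. If $i<j$, we enter the next block with
\[q_0=y_{i,b}+\theta y_{i,b-1},\qquad q_0^*=y_{i,b}^*.\]
This $q_0$ is congruent to $\sum_{t\le b}y_{i,t}$ modulo $V$, so $\dist(q_0,V)\le\sigma^{-3b}$ by \eqref{short}. No vector of $w$ chosen so far involves $y_{i,b}$, so the other requirements follow from biorthogonality.

We have obtained sequences of length $p=j(b-1)$, which lies in $[n/\Lambda^2,n/2]$ by \eqref{cap}. Each $w_{i,t}$ is a combination of the family $(q,y)$ whose coefficients have absolute sum at most $4$. Each $\phi_{i,t}$ is a combination of $(\psi,y^*)$ whose coefficients have absolute sum at most $2$. By \eqref{ellone} and \eqref{Gy}, both $G_{\alpha'}(w)$ and $G_\beta(\phi)$ are at most $\mu\Lambda^2=\tau$. This proves (b).
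\end{proof}

It remains to restart the construction on the projection of $K$ orthogonal to the directions already used. The volume radius of this projection is known only up to a polylogarithmic factor, and such errors must not multiply from one restart to the next. The freedom to choose $r$ in (b) prevents this.

\begin{proof}[Proof of Theorem \ref{main}]
Let $N$ be the dimension and assume $v(K)=1$. We define bodies $K_1=K,K_2,\dots$, lying in decreasing subspaces $E_1=\R^N,E_2,\dots$, whose volume radii $v_i=v(K_i)$ satisfy
\begin{equation}\label{drift}
R^{-2}\le v_i\le R^2.
\end{equation}
Apply Theorem \ref{alt} to $K_i/v_i$ in $E_i$, and write $n=\dim E_i$.

If (a) holds, we take a $(v_i,L^5)$-balanced system of length $n$ for $K_i$ and stop. Otherwise we take an $(r,\tau)$-balanced system of length $p$ for $K_i$, with
\[r=Rv_i\ \text{ if }v_i\ge1,\qquad r=v_i/R\ \text{ if }v_i<1.\]
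In both cases let $\bu^i$ be the directions of the system and $V_i$ their span. If we have not stopped, let $E_{i+1}=E_i\cap V_i^\perp$ and $K_{i+1}=P_{E_{i+1}}K_i=P_{E_{i+1}}K$.

In \eqref{vol} we have $\Gamma\le2e\tau\Lambda^2\le R$ and $v_{i+1}/v_i=(v_i/\rho)^{p/(n-p)}$, where the exponent is at most $1$. If $v_i\ge1$, then $1\le\rho/v_i\le R^2$, so $v_i/R^2\le v_{i+1}\le v_i$. If $v_i<1$, in the same way $v_i\le v_{i+1}\le R^2v_i$. Thus \eqref{drift} is preserved.

Each restart leaves a space of positive dimension and multiplies the dimension by at most $1-\Lambda^{-2}$. So the construction stops after $s\le\Lambda^3+1$ stages. Concatenate $\bu^1,\dots,\bu^s$ into an orthonormal basis $\bu$ of $\R^N$, and let $U=S_\bu K$.

By \eqref{tail}, $U\cap E_i=S_{\bu^s}\cdots S_{\bu^i}K_i$. The symmetrizations after $\bu^i$ do not change the projection on $V_i$, hence
\[U\cap V_i=P_{V_i}U=P_{V_i}S_{\bu^i}K_i.\]
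By \eqref{sand} and \eqref{drift}, this set lies between $D^{-1}B_{V_i}$ and $DB_{V_i}$, with $D=2L^7$. Therefore $|x|^2=\sum_i|P_{V_i}x|^2\le sD^2$ for $x\in U$, and for every $x$
\[\|x\|_U\le\sum_i\|P_{V_i}x\|_U\le D\sqrt s\,|x|.\]
So $U$ is $D\sqrt s$-round. Finally $D\sqrt s$ is bounded by a fixed power of $\Lambda$, and hence by a fixed power of $\log N$ for $N\ge3$.
\end{proof}

The theorem has a consequence in which no symmetrization appears. It extends the geometric mean decomposition from ellipsoids to convex bodies.

\begin{corollary}
For $n\ge3$, every convex body $K\subset\R^n$ admits an orthonormal basis with the following property. For all $0\le k<n$, both the volume radius of $P_{F_k}K$ and half the length of its longest chord parallel to $u_{k+1}$ are within a factor $(\log n)^C$ of $v(K)$.
\end{corollary}

\begin{proof}
Take the basis of Theorem \ref{main}. By \eqref{tail}, the first quantity is the volume radius of $(S_\bu K)\cap F_k$, and the second is the support function of this section at $u_{k+1}$.
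\end{proof}

\section{Counterexamples to better rounding}

This section only serves to delimit Theorem \ref{main}. The first example rests on a well-known observation about projections, and shows that no step can be saved.

\begin{example}\label{exflat}
Let $s>1$, and let $K$ be the ellipsoid centered at $se_n$ with semiaxes $s,\dots,s,s^{1-n}$ along the standard basis. Then $v(K)=1$. For every unit vector $\xi=(\xi',\xi_n)$,
\[\max_{x\in K}|x\cdot\xi|\ge s|\xi'|+s|\xi_n|\ge s.\]
Given any $n-1$ directions, orthogonal or not, choose $\xi$ orthogonal to all of them. The corresponding symmetrizations do not change the projection on $\R\xi$. So the symmetral is not $D$-round for any $D<s$, and $s$ is arbitrary.
\end{example}

The second example is a random polytope of the kind introduced by Gluskin. We use three known facts.
\begin{itemize}
\item For a symmetric convex body $Z$, the inequalities of Blaschke--Santal\'o and Bourgain--Milman \cite{BM} give $c\le v(Z)v(Z^\circ)\le1$.
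\item The symmetric convex hull of $m\ge n$ points of $B^n$ has $n$-dimensional volume radius at most $C\sqrt{\log(2m/n)/n}$, by Carl and Pajor \cite{CP} and Gluskin \cite{Gl}.
\item Let $Z\subset\R^j$ be a symmetric convex body, $Cj\le m\le e^{\sqrt j}$, and let $y_1,\dots,y_m$ be independent and uniform in $Z$. Then
\[v(\conv\{\pm y_i\})\ge c\sqrt{\log(2m/j)/j}\;v(Z)\]
with probability at least $1-e^{-c\sqrt m}$. This is due to Dafnis, Giannopoulos and Tsolomitis \cite{DGT}; see also \cite[Section 3]{CS}.
\end{itemize}

\begin{example}\label{exlog}
Let $n$ be large, $j=\lceil\sqrt n\rceil$ and $m=\lceil n\log n\rceil$. Take independent standard Gaussian vectors $X_1,\dots,X_m$ of $\R^n$, and put
\[K=\conv(B^n\cup\{\pm X_1,\dots,\pm X_m\}).\]
With probability at least $1/2$, all the $X_i$ have length at most $2\sqrt n$. Since $B^n\subseteq\conv\{\pm\sqrt n\,e_i\}$, in this event
\begin{equation}\label{small}
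B^n\subseteq K\subseteq2\sqrt n\,B^n,\qquad v(K)\le C\sqrt{\log\log n}.
\end{equation}

Fix a $j\times n$ matrix $Q$ with orthonormal rows and a number $A>0$. The vectors $QX_i$ are standard Gaussian in $\R^j$, and
\[Z=(QK)^\circ=\{y\in B^j:|y\cdot QX_i|\le1\text{ for all }i\}.\]
Let $\mathcal Y$ be the set of $n$-tuples of points of $B^j$ whose symmetric convex hull has volume radius at least $c_1\sqrt{(\log n)/j}/A$, where $c_1$ is a small absolute constant. If $v(QK)\le A$, then $v(Z)\ge c/A$, and by the third fact $\mathcal Y$ contains at least half of the measure of $Z^n$.

On the other hand, a fixed tuple in $\mathcal Y$ belongs to $Z^n$ only if every $QX_i$ falls in the polar of its symmetric convex hull. This polar has volume radius at most $A\sqrt{j/\log n}/c_1$. Bounding the Gaussian density by its maximum, we see that its Gaussian measure is at most $(C_1A/\sqrt{\log n})^j$. Computing the expected measure of $Z^n\cap\mathcal Y$ by Fubini's theorem, we obtain
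\[\frac12\Big(\frac cA\Big)^{jn}\,\mathbb P\big(v(QK)\le A\big)\le\Big(\frac{C_1A}{\sqrt{\log n}}\Big)^{jm}.\]
For $A=\sqrt{\log n}/(eC_1)$ the probability is at most $2(A/(cn))^{jn}$.

The matrices $Q$ have a $1/(2\sqrt n)$-net, in the operator norm, with at most $(5\sqrt n)^{jn}$ elements. So for large $n$ there is a realization satisfying \eqref{small} such that $v(Q'K)>A$ for all $Q'$ in the net. If $Q'$ approximates $Q$, then $Q'K\subseteq QK+B^j\subseteq2QK$. Hence $v(P_FK)\ge A/2$ for every subspace $F$ of dimension $j$.

Now let $\bu$ be any orthonormal basis. By \eqref{tail}, the section of $S_\bu K$ by $F_{n-j}$ has volume radius at least $A/2$. Comparing with \eqref{small}, we conclude that $S_\bu K$ can be $D$-round only if
\[D\ge c\sqrt{\frac{\log n}{\log\log n}}.\]
\end{example}

\end{document}
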